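# Maximal Function and Riesz Transform Characterizations of Hardy Spaces Associated with Higher Order Elliptic Operators via One Weighted Energy Estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an elliptic operator of order $2m$ in divergence form with bounded complex coefficients, and let $X$ be a ball quasi-Banach function space. Lin, Yang, Yang and Yuan characterized the Hardy space $H_{X,L}(\mathbb R^n)$ by radial and non-tangential maximal functions. We give a short proof of their theorem, based on one energy estimate whose weight is built from the maximal function itself. The proof needs no good-$\lambda$ inequality, sawtooth region, Caccioppoli inequality or molecular theory of $H_{X,L}(\mathbb R^n)$, and it requires only the Gårding inequality in place of strong ellipticity. The same lemmas also give their Riesz transform characterization.

## 1 Introduction

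Fefferman and Stein [13] proved that the area integral and the non-tangential maximal function define the same Hardy space $H^p(\mathbb R^n)$. They integrated by parts on a sawtooth region over each level set. Hofmann and Mayboroda [16] carried this method over to second order elliptic operators with complex coefficients. For operators of order $2m$, Cao and Yang [5] obtained the Riesz transform characterization of $H^p_L(\mathbb R^n)$, and Cao, Mayboroda and Yang [4] obtained the maximal function characterization.

Sawano et al. [22] replaced $L^p$ by a ball quasi-Banach function space $X$ and developed the molecular theory of the resulting space $H_{X,L}(\mathbb R^n)$. Its maximal function characterization is due to Lin, Yang, Yang and Yuan [19, Theorem 3.1], whose proof is the only one we know. In one direction they prove a good-$\lambda$ inequality for truncated area functions, using Whitney cubes, sawtooth cut-offs, two Besicovitch coverings and a parabolic Caccioppoli inequality. They combine it with change-of-aperture theorems. In the other direction they use the molecular decomposition of [22] and a vector-valued maximal inequality on $X$.

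The *aim* of this article is to prove the theorem without these tools. There are two main points.

First, we differentiate $\int|e^{-t^{2m}L}f|^2W\,dy$ in $t$, for one weight $W(y,t)$ made from two functions that decrease in $t$. Every error term is bounded by $U(y,t)-U(y,6t)$ for a single decreasing function $U$, so the errors telescope. This bounds the area functions by the radial maximal function in $L^p(w)$, for all $p\in(0,2)$ and $w\in A_1$.

Second, the same bound for $L^*$ is the square function estimate that the converse direction needs. What remains of the converse is a short dyadic stopping argument.

Several ingredients are borrowed. Weighting a square function by the power $p-2$ of a maximal function, and then telescoping, comes from martingale theory; see Garsia [15]. Lemma 3.3 is a weighted relative of the Cohn–Verbitsky factorization [8]. Conjugating the form by an exponential is the method of Davies [11]. Lemma 3.5 is a dyadic form of the atomic decomposition of tent spaces [9, 14], and Lemma 2.3 is Rubio de Francia's algorithm [10]. For harmonic functions and Schrödinger operators, simplifications of the sawtooth argument appear in [21, 6] and recently in [7, 18]. Those proofs estimate distribution functions one level at a time.

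Section 2 fixes the setting and states the semigroup estimates that we quote. Section 3 proves the maximal function characterization. Section 4 deduces the Riesz transform theorems of [19], and Section 5 comments on concrete spaces.

We end with notation. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the functions, cubes and scales involved. The $L^p(\mathbb R^n)$ norm is $\|\cdot\|_p$, the mean of $g$ over $B$ is $\langle g\rangle_B$, and $p'$ is the conjugate exponent. On $\mathbb R^{n+1}_+$ we put $d\mu:=dy\,dt/t$ and $F_t:=F(\cdot,t)$. The uncentered Hardy–Littlewood maximal operator over balls is $\mathcal M$, and $\mathcal M^{(p)}g:=[\mathcal M(|g|^p)]^{1/p}$. A weight $w$ is in $A_1$ if $\mathcal Mw\le Cw$ almost everywhere. Constants depend on a weight only through the constant in its defining inequality.

## 2 Preliminaries

### 2.1 Homogeneous Higher Order Elliptic Operators

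Let $A=(a_{\alpha\beta})_{|\alpha|=|\beta|=m}$ have bounded measurable complex entries, and write $\nabla^kv:=(\partial^\alpha v)_{|\alpha|=k}$. Throughout we assume the Gårding inequality: for some $\lambda>0$,
$$\Re\langle A\nabla^mv,\nabla^mv\rangle\ge\lambda\|\nabla^mv\|_2^2,\qquad v\in W^{m,2}(\mathbb R^n).\tag{2.1}$$
Let $L$ be the operator in $L^2$ given by $\langle Lu,v\rangle=\langle A\nabla^mu,\nabla^mv\rangle$. Its adjoint $L^*$ is of the same kind. Put
$$P_t:=e^{-t^{2m}L},\qquad P_{k,t}:=(t^{2m}L)^kP_t\quad(k=0,1,\dots).$$
Let $(p_-(L),p_+(L))$ be the interior of the set of $p\in[1,\infty]$ for which $P_t$ is uniformly bounded on $L^p$. Let $q_+(L)$ be the corresponding upper endpoint for $t^m\nabla^mP_t$.

A family $\{T_t\}_{t>0}$ satisfies *$L^p$–$L^q$ off-diagonal estimates* if
$$\|T_tf\|_{L^q(F)}\lesssim t^{n/q-n/p}e^{-c\operatorname{dist}(E,F)/t}\|f\|_p$$
for all closed sets $E,F$ and all $f\in L^2\cap L^p$ supported in $E$. Such estimates pass to adjoints and compositions, with the corresponding exponents.

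The following facts are standard. For (i) and (ii), see [2, Section 7.2] and [4, Proposition 2.5]; the case $k>0$ of (ii) follows by composition. Part (iii) comes from the $L^2$ functional calculus [20].

**Proposition 2.1.**

(i) *One has $p_-(L)<2<p_+(L)$ and $p_-(L^*)=p_+(L)'$. The family $P_{k,t}$ satisfies $L^p$–$L^q$ off-diagonal estimates for $p_-(L)<p\le q<p_+(L)$.*

(ii) *One has $q_+(L)>2$. The family $t^m\nabla^mP_{k,t}$ satisfies $L^2$–$L^q$ off-diagonal estimates for $2\le q<q_+(L)$.*

(iii) *For $k\ge1$ and $f\in L^2$, one has $\int_0^\infty\|P_{k,t}f\|_2^2\frac{dt}t\lesssim\|f\|_2^2$ and $\int_0^\infty P_{k,t}P_{1,t}f\frac{dt}t=c_kf$, where $c_k>0$.*

### 2.2 Ball Quasi-Banach Function Spaces

A *ball quasi-Banach function space* $X$ is a quasi-Banach space of measurable functions, identified almost everywhere, with three properties:

- $|g|\le|f|$ implies $\|g\|_X\le\|f\|_X$;
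- $0\le f_j\uparrow f$ implies $\|f_j\|_X\uparrow\|f\|_X$;
- indicators of balls belong to $X$.

It is a *ball Banach function space* if, in addition, it is normed and embeds in $L^1(B)$ for every ball $B$. Such a space $Y$ has an associate space $Y'$, with norm $\|h\|_{Y'}:=\sup_{\|f\|_Y\le1}\int|fh|$. By the Lorentz–Luxemburg theorem [24, §71], every measurable $f$ satisfies
$$\|f\|_Y=\sup_{\|h\|_{Y'}\le1}\int|fh|.\tag{2.2}$$
The space $X^{1/s}$ is defined by $\|f\|_{X^{1/s}}:=\||f|^{1/s}\|_X^s$.

**Assumption 2.2.** For given $s\in(0,1]$ and $q\in(1,\infty)$, the space $Y:=X^{1/s}$ is a ball Banach function space and $\mathcal M^{(\sigma)}$ is bounded on $Y'$, where $\sigma:=(q/s)'$.

This is the second of the two assumptions on $X$ in [19]. By Hölder's inequality, it persists when $q$ increases. Let $C_0$ be the norm of $\mathcal M^{(\sigma)}$ on $Y'$. Call a weight $w$ *admissible* if $\mathcal M^{(\sigma)}w\le2C_0w$ almost everywhere. Admissible weights lie in $A_1$ with constant at most $2C_0$.

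**Lemma 2.3.** *Under Assumption 2.2, suppose that $f_1,f_2\ge0$ and $\int f_1^sw\le C\int f_2^sw$ for every admissible $w$. Then $\|f_1\|_X^s\le2C\|f_2\|_X^s$.*

*Proof.* Given $h\ge0$ with $0<\|h\|_{Y'}\le1$, define $w$ by
$$w^\sigma:=\sum_{j\ge0}(2C_0)^{-j\sigma}\mathcal M^j(h^\sigma).$$
Then $w\ge h$ and $w$ is admissible. Since $w\le\sum_j(2C_0)^{-j}(\mathcal M^{(\sigma)})^jh$, we have $\|w\|_{Y'}\le2$. Hence $\int f_1^sh\le C\int f_2^sw\le2C\|f_2\|_X^s$, and (2.2) applies. ∎

### 2.3 Hardy Spaces $H_{X,L}(\mathbb R^n)$

Let $\Gamma(x):=\{(y,t):|y-x|<t\}$ and
$$\mathcal A(F)(x):=\Big(\iint_{\Gamma(x)}|F(y,t)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.$$
For $f\in L^2$, set $S_Lf:=\mathcal A(P_{1,t}f)$, $S_hf:=\mathcal A(t^m\nabla^mP_tf)$, and
$$\mathcal R_hf(x):=\sup_{t>0}t^{-n/2}\|P_tf\|_{L^2(B(x,t))},\qquad \mathcal N_hf(x):=\sup_{(y,t)\in\Gamma(x)}t^{-n/2}\|P_tf\|_{L^2(B(y,t))}.$$
The space $H_{X,L}(\mathbb R^n)$ is the completion of $\{f\in L^2:S_Lf\in X\}$ for the quasi-norm $\|S_Lf\|_X$. The other three functionals define $H_{X,S_h}(\mathbb R^n)$, $H_{X,\mathcal R_h}(\mathbb R^n)$ and $H_{X,\mathcal N_h}(\mathbb R^n)$ in the same way.

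Splitting $f$ over the dyadic annuli around $B(x,t)$ and using Proposition 2.1(i) gives $\mathcal R_hf\lesssim\mathcal M^{(p)}f$ for $p\in(p_-(L),2]$. Hence
$$\|\mathcal R_hf\|_p\lesssim\|f\|_p\qquad(p_-(L)<p<\infty,\ f\in L^2\cap L^p).\tag{2.3}$$

## 3 Maximal Function Characterizations of $H_{X,L}(\mathbb R^n)$

**Theorem 3.1.** *Let $L$ satisfy (2.1), and let $X$ satisfy Assumption 2.2 for some $s\in(0,1]$ and $q\in(1,p_+(L))$. Then, for every $f\in L^2$,*
$$\|S_Lf\|_X\sim\|S_hf\|_X\sim\|\mathcal R_hf\|_X\sim\|\mathcal N_hf\|_X.$$
*Consequently, the four Hardy spaces of Subsection 2.3 coincide, with equivalent quasi-norms.*

**Remark 3.2.** This contains [19, Theorem 3.1]. That theorem also assumes pointwise ellipticity of $A$ and a vector-valued maximal inequality on $X$.

We need four lemmas. The first two bound area functions by maximal functions, and the last two serve for the converse.

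Let $g\ge0$ be nonzero, with $\mathcal Mg<\infty$ almost everywhere. Define
$$\widetilde g(y,t):=\sup\{\langle g\rangle_B:\ B\text{ is a ball containing }B(y,t)\}.$$
Then
$$\langle g\rangle_{B(y,t)}\le\widetilde g(y,t)\le\mathcal Mg(x)\qquad\text{if }x\in B(y,t),\tag{3.1}$$
$$\widetilde g(z,r)\le\widetilde g(y,t)\le(r/t)^{2n}\,\widetilde g(z,r)\qquad\text{if }B(y,t)\subset B(z,r).\tag{3.2}$$
For the last inequality, note that if $B(x,\rho)\supset B(y,t)$, then $B(x,\rho+2(r-t))\supset B(z,r)$ and $\rho+2(r-t)\le\rho(r/t)^2$. In particular, $\widetilde g$ is positive, finite, continuous and nonincreasing in $t$.

In the next two lemmas, $p\in(0,2)$ and $w\in A_1$ are fixed. For $g\ge0$ with $0<I_g:=\int g^2w<\infty$, put
$$W_g:=\widetilde w\,\widetilde g^{\,2-4/p}.$$
The exponent $2-4/p$ is negative. The Fefferman–Stein inequality $\int(\mathcal Mg)^2w\lesssim\int g^2\mathcal Mw$ from [12] gives
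$$\int(\mathcal Mg)^2w\lesssim I_g.\tag{3.3}$$

For a dyadic cube $Q$ of diameter $\ell_Q$, let $Q^+:=Q\times(\ell_Q,2\ell_Q]$. These boxes partition $\mathbb R^{n+1}_+$. Given $F$, put
$$c_Q(F)^2:=\iint_{Q^+}|F|^2\frac{dy\,dt}{t^{n+1}},\qquad\Sigma_Q^2:=\sum_{Q'\supseteq Q}c_{Q'}(F)^2.$$
Since $Q^+\subset\Gamma(x)$ for $x\in Q$,
$$\sum_{Q\ni x}c_Q(F)^2\le\mathcal A(F)(x)^2,\qquad\text{and hence}\qquad\Sigma_Q\le\mathcal A(F)\ \text{ on }Q.\tag{3.4}$$

**Lemma 3.3.** *Let $0<I_g<\infty$.*

(i) *If $\iint|F|^2W_g\,d\mu\lesssim I_g$, then $\int\mathcal A(F)^pw\lesssim I_g$.*

(ii) *If $g=\mathcal A(F)^{p/2}$, then $\iint|F|^2W_g\,d\mu\lesssim I_g$.*

*Proof.* (i) Let $\omega:=(\mathcal Mg)^{2-4/p}w$. By (3.1), $\langle\omega\rangle_{B(y,t)}\le W_g(y,t)$. Tonelli's theorem therefore gives $\int\mathcal A(F)^2\omega\lesssim I_g$. By Hölder's inequality and (3.3),
$$\int\mathcal A(F)^pw\le\Big(\int\mathcal A(F)^2\omega\Big)^{p/2}\Big(\int(\mathcal Mg)^2w\Big)^{1-p/2}\lesssim I_g.$$

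(ii) Let $c_Q(F)>0$ and $(y,t)\in Q^+$. Then $Q\subset B(y,t)$ and $|Q|\sim t^n$. By (3.1) and (3.4), $\widetilde g(y,t)\gtrsim\Sigma_Q^{p/2}$ and $t^n\widetilde w(y,t)\lesssim w(Q)$. With $\widehat Q$ the parent of $Q$, the concavity of $x\mapsto x^{p/2}$ gives
$$\iint_{Q^+}|F|^2W_g\,d\mu\lesssim(\Sigma_Q^2-\Sigma_{\widehat Q}^2)\,\Sigma_Q^{p-2}w(Q)\le\tfrac2p\,(\Sigma_Q^p-\Sigma_{\widehat Q}^p)\,w(Q).$$
Now sum over $Q$ and use $\sum_{Q\ni x}(\Sigma_Q^p-\Sigma_{\widehat Q}^p)\le\mathcal A(F)(x)^p$. ∎

The next lemma is the energy estimate.

**Lemma 3.4.** *Let $f\in L^2$ and $g:=(\mathcal R_hf)^{p/2}$, and suppose that $0<I_g<\infty$. Then $(\mathcal N_hf)^p\lesssim(\mathcal Mg)^2$ and*
$$\iint|t^m\nabla^mP_tf|^2\,W_g\,d\mu\lesssim I_g.$$

*Proof.* Write $u:=P_tf$. Cover $B(y,t)$ by boundedly many balls $B'\subset B(y,2t)$ of radius $t/2$. Since $B'\subset B(x,t)$ for each $x\in B'$, we have $t^{-n}\int_{B'}|u|^2\le\langle g\rangle_{B'}^{4/p}$. Hence
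$$\langle|u|^2\rangle_{B(y,t)}\lesssim\widetilde g(y,t)^{4/p}.\tag{3.5}$$
Together with (3.1), this proves the first assertion.

*The telescoping quantity.* Put
$$U:=\widetilde w\,\widetilde g^{\,2},\qquad\delta(y,t):=\log\frac{U(y,t)}{U(y,6t)},\qquad D(t):=\int\delta(y,t)U(y,t)\,dy.$$
By (3.2), $0\le\delta\lesssim1$. Therefore $\delta U\lesssim(1-e^{-\delta})U=U(y,t)-U(y,6t)$. Telescoping in $t$, and then using (3.1) and (3.3), we get
$$\int_0^\infty D(t)\frac{dt}t\lesssim\int\sup_{t>0}U(y,t)\,dy\le\int(\mathcal Mg)^2\mathcal Mw\lesssim I_g.\tag{3.6}$$

*Smoothing the weight.* Fix $\Lambda>0$ and let $W:=\min\{W_g,\Lambda\}$. No constant below depends on $\Lambda$. Both $\widetilde w$ and $\widetilde g$ decrease as the ball grows, so
$$|\log W(z,r)-\log W(y,t)|\lesssim\delta(y,t)\qquad\text{if }B(y,t)\subset B(z,r)\subset B(y,6t).$$
Choose $\chi\in C_c^\infty(B(0,1)\times(3,4))$, nonnegative and with integral $1$, and set
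$$\phi(x,t):=\frac12\iint\log W(z,r)\,\chi\Big(\frac{z-x}t,\frac rt\Big)\frac{dz\,dr}{t^{n+1}}.$$
If $x\in B(y,t)$, the two inclusions above hold on the support of the kernel. The kernel has integral $1$, and its derivatives in $(x,t)$ have integral $0$. Subtracting the constant $\log W(y,t)$ under the integral, we find that, for $x\in B(y,t)$,
$$|2\phi(x,t)-\log W(y,t)|+|t\partial_t\phi(x,t)|+\sum_{k=1}^m|t^k\nabla^k\phi(x,t)|\lesssim\delta(y,t)\lesssim1.\tag{3.7}$$
In particular $e^{2\phi}\sim W\le\Lambda$, and multiplication by $e^{\phi(\cdot,t)}$ preserves $W^{m,2}$.

Let $v:=e^\phi u$ and $E(t):=\|v(\cdot,t)\|_2^2$. By (3.5) and (3.7), $\langle|v|^2\rangle_{B(y,t)}\lesssim U(y,t)$. Since $\int h=\int\langle h\rangle_{B(y,t)}\,dy$ for $h\ge0$, it follows that
$$E(t)\lesssim I_g,\qquad\int|t\partial_t\phi|\,|v|^2\lesssim D(t).\tag{3.8}$$

*The energy inequality.* Put $\xi:=t^m\nabla^mv$ and define $\eta_\pm$ by
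$$e^{\pm\phi}t^m\nabla^m(e^{\mp\phi}v)=\xi+\eta_\pm.$$
By Leibniz's rule, every term of $\eta_\pm$ contains a derivative of $\phi$. Thus (3.7) gives
$$|\eta_\pm|\lesssim\delta(y,t)\sum_{k<m}|t^k\nabla^kv|\qquad\text{on }B:=B(y,t).$$
The interpolation inequality for intermediate derivatives [1, Theorem 5.2], rescaled to $B$, states that for every $\varepsilon>0$,
$$\sum_{k<m}\langle|t^k\nabla^kv|^2\rangle_B\le\varepsilon\langle|\xi|^2\rangle_B+C_\varepsilon\langle|v|^2\rangle_B.$$
Use $\delta^2\lesssim\min\{1,\delta\}$, integrate in $y$ and rename $\varepsilon$. This yields
$$\|\eta_\pm\|_2^2\le\varepsilon\|\xi\|_2^2+C_\varepsilon D(t).$$
For small $\varepsilon$, inequality (2.1) applied to $v$ now gives
$$\begin{aligned}\Re\langle t^{2m}Lu,e^{2\phi}u\rangle&=\Re\langle A(\xi+\eta_+),\xi+\eta_-\rangle\\&\ge\tfrac\lambda2\|\xi\|_2^2-CD(t)\ge c\|\xi+\eta_+\|_2^2-C'D(t).\end{aligned}$$
Here $\xi+\eta_+=e^\phi t^m\nabla^mu$. On the other hand, $t\partial_tu=-2mt^{2m}Lu$ in $L^2$, so
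$$tE'(t)=2\int t\partial_t\phi\,|v|^2-4m\,\Re\langle t^{2m}Lu,e^{2\phi}u\rangle.$$
Combining these two displays with (3.8), we obtain
$$c\int|t^m\nabla^mu|^2W\,dy\le-tE'(t)+CD(t).$$
Integrate against $dt/t$ over a compact subinterval of $(0,\infty)$. By (3.6) and (3.8), the right side contributes at most $CI_g$. Finally, let the interval increase to $(0,\infty)$ and let $\Lambda\to\infty$. ∎

We turn to the converse. Let $J$ be a dyadic cube of diameter $\ell$. A *block on $J$* is a function $G$, supported in finitely many boxes $Q^+$, such that
$$\sum_Qc_Q(G)^2\mathbf 1_Q\le\mathbf 1_J.$$
A block vanishes outside $J\times(0,2\ell]$ and satisfies $\iint|G|^2d\mu\lesssim|J|$. Also $\iint|G||H|\,d\mu\lesssim\int\sum_{Q\ni x}c_Q(G)c_Q(H)\,dx$ for every $H$. The Cauchy–Schwarz inequality and (3.4) therefore give, for $\beta>0$,
$$\iint|G||H|\,d\mu\lesssim\int_J\mathcal A(H),\qquad\int_0^{2\ell}r^\beta\|G_r\|_2\frac{dr}r\lesssim\ell^{\beta+n/2}.\tag{3.9}$$
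Put $E_d:=\{x:\operatorname{dist}(x,J)\ge d\}$. Let $V_0:=\mathbb R^n\setminus E_{2\ell}$ and $V_j:=E_{2^j\ell}\setminus E_{2^{j+1}\ell}$ for $j\ge1$.

**Lemma 3.5.** *Let $s,q$ be as in Assumption 2.2 and let $\gamma>n/s$. Let $\mathcal T:L^2(\mu)\to L^2$ be a bounded sublinear operator with nonnegative values. Suppose that every block $G$ satisfies*
$$\|\mathcal TG\|_{L^q(V_j)}\lesssim2^{-j\gamma}(2^j\ell)^{n/q},\qquad j\ge0.\tag{3.10}$$
*Then $\int(\mathcal TF)^sw\lesssim\int\mathcal A(F)^sw$ for all $F\in L^2(\mu)$ and all admissible $w$.*

*Proof.* The set $V_j\cup J$ lies in a ball of radius $C2^j\ell$. By Hölder's inequality, a block on $J$ therefore satisfies
$$\int(\mathcal TG)^sw\le\sum_j\|\mathcal TG\|_{L^q(V_j)}^s\|w\|_{L^\sigma(V_j)}\lesssim\sum_j2^{-j\gamma s}(2^j\ell)^n\inf_J\mathcal M^{(\sigma)}w\lesssim w(J).$$

By the continuity of $\mathcal T$ and Fatou's lemma, we may assume that $F$ is supported in finitely many boxes. For $k\in\mathbb Z$, let $\mathcal J_k$ consist of the maximal dyadic cubes $J$ with $\Sigma_J>2^k$. These cubes are disjoint and, by (3.4), lie in $\{\mathcal A(F)>2^k\}$.

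For $J\in\mathcal J_k$, let $F_{k,J}$ be the restriction of $F$ to the boxes $Q^+$ with $Q\subset J$ and $2^k<\Sigma_Q\le2^{k+1}$. Then $F=\sum F_{k,J}$, with finitely many nonzero terms. Any finite family of such cubes with a common point has a smallest member $Q_0$, so the sum of $c_Q(F)^2$ over it is at most $\Sigma_{Q_0}^2\le4^{k+1}$. Hence $2^{-k-1}F_{k,J}$ is a block on $J$. Since $s\le1$,
$$\int(\mathcal TF)^sw\lesssim\sum_k2^{ks}\sum_{J\in\mathcal J_k}w(J)\le\sum_k2^{ks}w(\{\mathcal A(F)>2^k\})\lesssim\int\mathcal A(F)^sw.\qquad∎$$

**Lemma 3.6.** *Let $2<q<\infty$, $\gamma>n/q$ and $b\in L^2$, with $\|b\|_q\lesssim\ell^{n/q}$. Suppose that $|P_tb|\le\int_t^\infty Z_\tau\frac{d\tau}\tau$ for each $t>0$, where $Z_\tau\ge0$ and*
$$\|Z_\tau\|_{L^q(E_d)}\lesssim(\ell/\tau)^\gamma\tau^{n/q}e^{-cd/\tau}\qquad\text{for }d=0\text{ and for }d\ge\ell.$$
*Then $\|\mathcal R_hb\|_{L^q(V_j)}\lesssim2^{-j\gamma}(2^j\ell)^{n/q}$ for all $j\ge0$.*

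*Proof.* For $j=0$, use (2.3). Let $j\ge1$, $d:=2^{j-1}\ell$ and $x\in V_j$. If $t\ge d$, then
$$t^{-n/2}\|P_tb\|_{L^2(B(x,t))}\lesssim t^{-n/q}\|P_tb\|_q\lesssim(\ell/d)^\gamma.$$
If $t<d$, then $B(x,t)\subset E_d$. On this ball $|P_tb|\le Z:=\mathbf 1_{E_d}\int_0^\infty Z_\tau\frac{d\tau}\tau$, and $\|Z\|_q\lesssim(\ell/d)^\gamma d^{n/q}$. Thus $\mathcal R_hb\lesssim(\ell/d)^\gamma+\mathcal M^{(2)}Z$ on $V_j$. The claim follows because $\mathcal M^{(2)}$ is bounded on $L^q$. ∎

*Proof of Theorem 3.1.* In Steps 1 and 2, $p\in(0,2)$ and $w\in A_1$ are arbitrary. The inequalities there are trivial if the right side is $0$ or $\infty$, so we exclude these cases.

**Step 1.** Lemma 3.4, Lemma 3.3(i) and (3.3) give
$$\int(S_hf)^pw+\int(\mathcal N_hf)^pw\lesssim\int(\mathcal R_hf)^pw.\tag{3.11}$$

**Step 2.** We show that, for each $k\ge1$,
$$\int\mathcal A(P_{k,t}f)^pw\lesssim\int(S_hf)^pw.\tag{3.12}$$
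Let $F_t:=t^m\nabla^mP_tf$, $g:=\mathcal A(F)^{p/2}$ and $T_t:=(t^m\nabla^mP_{k-1,t}^*)^*A$. By the definition of $L$,
$$T_tF_t=(t^{2m}L)^ke^{-2t^{2m}L}f=2^{-k}P_{k,\kappa t}f,\qquad\kappa:=2^{1/(2m)}.$$
By Proposition 2.1(ii) for $L^*$, the family $T_t$ satisfies $L^2$–$L^2$ off-diagonal estimates. By (3.2), $W_g(y,\kappa t)\sim W_g(y,t)$, and $W_g(y,t)\le(1+|y-z|/t)^{2N}W_g(z,t)$ for some $N=N(n,p)$. Hence, on the grid of cubes $Q_i:=t(i+[0,1)^n)$, $i\in\mathbb Z^n$,
$$\|W_g(\cdot,t)^{1/2}T_tF_t\|_{L^2(Q_i)}\lesssim\sum_{j\in\mathbb Z^n}e^{-c|i-j|}(1+|i-j|)^N\|W_g(\cdot,t)^{1/2}F_t\|_{L^2(Q_j)}.$$
Young's inequality on $\mathbb Z^n$ and Lemma 3.3(ii) give
$$\iint|P_{k,t}f|^2W_g\,d\mu\lesssim\iint|F|^2W_g\,d\mu\lesssim I_g.$$
Lemma 3.3(i) now yields (3.12).

**Step 3.** Increasing $q$ if necessary, assume that $2<q<p_+(L)$. We show that, for admissible $w$,
$$\int(\mathcal R_hf)^sw\lesssim\int(S_Lf)^sw.\tag{3.13}$$
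Choose an integer $M\ge1$ with $\gamma:=2mM+n/2>n/s$, and let
$$\pi(F):=\int_0^\infty P_{M,r}F_r\frac{dr}r.$$
By Proposition 2.1(iii) for $L^*$ and duality, $\pi$ is bounded from $L^2(\mu)$ to $L^2$. Moreover, $\pi(P_{1,t}f)=c_Mf$. By Lemma 3.5 and (2.3), it suffices to prove (3.10) for $\mathcal T:=\mathcal R_h\circ\pi$. We do so by applying Lemma 3.6 to $b:=\pi(G)$, where $G$ is a block on $J$.

Since $p_-(L^*)<q'<2$, we may apply (3.12), (3.11) and (2.3) to $L^*$, with $p=q'$ and $w=1$. Together with (3.9), they give, for $\psi\in L^2\cap L^{q'}$,
$$|\langle b,\psi\rangle|\lesssim\int_J\mathcal A(P_{M,t}^*\psi)\le|J|^{1/q}\|\mathcal A(P_{M,t}^*\psi)\|_{q'}\lesssim\ell^{n/q}\|\psi\|_{q'}.$$
Thus $\|b\|_q\lesssim\ell^{n/q}$.

Next, use the identity $L^Me^{-aL}=\int_a^\infty L^{M+1}e^{-zL}dz$ with $a=t^{2m}+r^{2m}$, and substitute $z=\tau^{2m}$. This shows that $|P_tb|\le\int_t^\infty Z_\tau\frac{d\tau}\tau$, where
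$$Z_\tau:=2m\int_0^{2\ell}(r/\tau)^{2mM}|P_{M+1,\tau}G_r|\frac{dr}r.$$
Proposition 2.1(i) and (3.9) give $\|Z_\tau\|_{L^q(E_d)}\lesssim(\ell/\tau)^\gamma\tau^{n/q}e^{-cd/\tau}$ for all $d\ge0$. So Lemma 3.6 applies, and (3.13) follows.

**Step 4.** Take $p=s$ and $k=1$ in Steps 1 and 2. In $L^s(w)$, uniformly over admissible $w$, we have proved
$$\|S_Lf\|\lesssim\|S_hf\|\lesssim\|\mathcal R_hf\|\lesssim\|S_Lf\|,\qquad\|\mathcal R_hf\|\le\|\mathcal N_hf\|\lesssim\|\mathcal R_hf\|.$$
Lemma 2.3 transfers each inequality to $X$. The four Hardy spaces are therefore completions of the same subspace of $L^2$ under equivalent quasi-norms. ∎

## 4 Riesz Transform Characterization of $H_{X,L}(\mathbb R^n)$

Here the estimates on single blocks follow the pattern of [5, 17, 19]. Lemmas 3.5 and 3.6 replace the molecular and Hardy–Sobolev decompositions used there.

For a function $\Phi$ on $\mathbb R^n$, write $\Phi_t:=t^{-n}\Phi(\cdot/t)$. Fix a Schwartz function $\Phi$ with nonzero integral and a large $N$. As in [22], put $\|h\|_{H_X}:=\|h^{**}\|_X$, where
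$$h^{**}(x):=\sup_{y,t}|\Phi_t*h(x-y)|\,(1+|y|/t)^{-N}.$$

**Theorem 4.1.** *Let $L,X,s,q$ be as in Theorem 3.1, and let $f\in L^2$.*

(i) *If $s>n/(n+m)$ and $q<q_+(L)$, then $\|\nabla^mL^{-1/2}f\|_{H_X}\lesssim\|S_Lf\|_X$.*

(ii) *If $P_t$ satisfies $L^\rho$–$L^2$ off-diagonal estimates for some $\rho\in(1,2]$, and $s>n\rho/(n+m\rho)$, then $\|S_Lf\|_X\lesssim\|\nabla^mL^{-1/2}f\|_{H_X}$.*

**Remark 4.2.** On passing to completions, this gives [19, Theorems 4.2 and 4.4]. There the lower bounds are imposed on an exponent $\theta$ for which $\mathcal M^{(\theta)}$ is bounded on $X(\ell^s)$. Testing that bound on the indicators of the $k^n$ congruent subcubes of a cube gives $k^{n/s-n/\theta}\lesssim1$. So $\theta\le s$, and the hypotheses above hold.

We may again assume that $q>2$. Fix a real radial $\varphi\in C_c^\infty(B(0,1/8))$ with integral $1$. We quote two further known results.

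**(a)** The domain of $L^{1/2}$ is $W^{m,2}$, with $\|L^{1/2}v\|_2\sim\|\nabla^mv\|_2$ [3]. The operator $\nabla^mL^{-1/2}$ is bounded on $L^p$ for $p_-(L)<p<q_+(L)$ [2, Section 7.2].

**(b)** Let $\psi\in C_c^\infty$ have integral $0$. The classical area function $h\mapsto\mathcal A(\psi_t*h)$ is bounded on $L^p$ for $1<p<\infty$. For $w\in A_1$ and $h\in L^2$, the theory of weighted Hardy spaces [23] gives
$$\int\mathcal A(\psi_t*h)^sw\lesssim\int(h^{**})^sw\lesssim\int\sup_{t>0}|\varphi_t*h|^s\,w.$$

We also use the following consequence of $\int_0^\infty a^{1/2}e^{-az}da=\Gamma(3/2)z^{-3/2}$:
$$L^{k-1/2}P_t=c\int_t^\infty(\tau^{2m}-t^{2m})^{1/2}\,\tau^{-2mk}P_{k+1,\tau}\frac{d\tau}\tau,\qquad k\ge1.\tag{4.1}$$

### 4.1 Proof of Theorem 4.1(i)

Define $\pi$ as in Step 3, with $M$ so large that also $2mM>m+n/2$. By (b) and Lemmas 2.3 and 3.5, it suffices to prove (3.10), with $\gamma=m+n$, for
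$$\mathcal TF:=\sup_{t>0}|\varphi_t*\nabla^mL^{-1/2}\pi(F)|.$$
Let $G$ be a block on $J$ and $v:=L^{-1/2}\pi(G)$. Step 3 and (a) give $\|\nabla^mv\|_q\lesssim\ell^{n/q}$, which settles $j=0$.

By (4.1),
$$v=c\int_0^{2\ell}\!\int_r^\infty(\tau^{2m}-r^{2m})^{1/2}(r/\tau)^{2mM}P_{M+1,\tau}G_r\frac{d\tau}\tau\frac{dr}r.$$
The $L^2$ off-diagonal estimates and the Cauchy–Schwarz inequality on annuli give $\|P_{M+1,\tau}G_r\|_1\lesssim(\ell+\tau)^{n/2}\|G_r\|_2$. In the integral we have $\ell+\tau\lesssim\ell\tau/r$. Hence (3.9) and Proposition 2.1(ii) yield
$$\|v\|_1\lesssim\ell^{m+n},\qquad\|\nabla^mv\|_{L^q(E_d)}\lesssim(\ell/d)^{2mM+n/2}d^{n/q}.$$
Let $j\ge1$ and $d:=2^{j-1}\ell$. For $t\ge d$, move the derivatives onto $\varphi_t$. For $t<d$, use the support of $\varphi_t$. On $V_j$ this gives
$$\mathcal TG\lesssim d^{-m-n}\|v\|_1+\mathcal M(\mathbf 1_{E_d}|\nabla^mv|),$$
and (3.10) follows. ∎

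### 4.2 Proof of Theorem 4.1(ii)

Let $\mathcal K:=(\nabla^m(L^*)^{-1/2})^*A$. By (a) for $L^*$, it is bounded on $L^2$ and on $L^q$. Pairing with $(L^*)^{1/2}\eta$, for $\eta$ in the domain of $L^*$, shows that $\mathcal K\nabla^mv=L^{1/2}v$ for $v\in W^{m,2}$. Since $L^{1/2}$ has dense range, $h:=\nabla^mL^{-1/2}f$ lies in the $L^2$ closure of $\nabla^mW^{m,2}$, and $\mathcal Kh=f$.

We use the reproducing formula of [19, Section 4.2]. Put
$$F_r:=\sum_{|\alpha|=m}\frac{m!}{\alpha!}(\partial^\alpha\varphi)_r*h_\alpha,\qquad\Pi(H):=\int_0^\infty(\nabla^m\varphi)_r*H_r\frac{dr}r.$$
By (b) and duality, $\Pi$ is bounded from $L^2(\mu)$ to $L^2$. If $h=\nabla^mv$, the integrand of $\Pi(F)$ equals $r^{2m}\Delta^m\varphi_r*\varphi_r*h$. The Fourier transform then gives $\Pi(F)=ch$ with $c\ne0$. By continuity the same holds for our $h$, so $\mathcal K\Pi(F)=cf$.

By (b), Lemmas 2.3 and 3.5 and Theorem 3.1, it now suffices to prove (3.10) for $\mathcal T:=\mathcal R_h\circ\mathcal K\circ\Pi$, with $\gamma:=m+n/\rho>n/s$.

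Let $G$ be a block on $J$ and $b:=\mathcal K\Pi(G)$. By (3.9), (b) and duality, $\|b\|_q\lesssim\|\Pi(G)\|_q\lesssim\ell^{n/q}$. Moreover, $\Pi(G)=\nabla^mv$, where
$$v:=\int_0^{2\ell}r^m\varphi_r*G_r\frac{dr}r.$$
This function is smooth and supported within distance $\ell/4$ of $J$. By (3.9) and Hölder's inequality, $\|v\|_\rho\lesssim\ell^{m+n/\rho}$.

Since $b=L^{1/2}v$, formula (4.1) with $k=1$ gives $|P_tb|\le\int_t^\infty Z_\tau\frac{d\tau}\tau$, where $Z_\tau:=C\tau^{-m}|P_{2,\tau}v|$. By composition, $P_{2,\tau}$ satisfies $L^\rho$–$L^q$ off-diagonal estimates. Thus $Z_\tau$ satisfies the hypothesis of Lemma 3.6, which gives (3.10). ∎

## 5 Applications

The space $X=L^p$ with $0<p<p_+(L)$ satisfies Assumption 2.2 for any $s<\min\{1,p\}$ and $q\in(\max\{1,p\},p_+(L))$. Weighted, variable, mixed-norm, Orlicz, Orlicz-slice and Morrey spaces are treated in [19, Section 5] by checking the assumptions on $X$. Whenever Assumption 2.2 holds with $q<p_+(L)$, Theorem 3.1 gives the maximal function characterization for these spaces under the Gårding inequality (2.1) alone.
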